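\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Str}{\mathcal{O}}
\newcommand{\param}{\mathfrak{P}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\numberwithin{equation}{section}

\title{Normal forms for quantizations of symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

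\begin{document}
\begin{abstract}
We give a short proof of Losev's theorem that the filtered quantizations of a conical
symplectic singularity are classified by the quotient of its Cartan space by its Weyl group.
We bring the product and the bracket of a deformation to a unique normal form, which is
determined by finitely many coordinates. The classification, the Weyl group symmetry of the
canonical quantization, and the universal property over an arbitrary graded base all follow
from this normal form.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Filtered quantizations}
We work over $\C$. By a {\it positively graded algebra} we mean a finitely generated
commutative algebra $B=\bigoplus_{i\geqslant 0}B_i$ with $B_0=\C$, and we put
$B_+:=\bigoplus_{i>0}B_i$. Fix a positively graded algebra $A$ with a Poisson bracket of degree
$-d$, where $d>0$. A {\it filtered quantization} of $A$ consists of
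\begin{itemize}
\item a filtered associative algebra $\A=\bigcup_{i\geqslant 0}\A_{\leqslant i}$ in which
commutators lower the filtration degree by at least $d$,
\item and an identification of $\gr\A$ with $A$ as graded Poisson algebras.
\end{itemize}
Isomorphisms of quantizations are filtered algebra isomorphisms inducing the identity on $A$.
For instance, the central reductions of the enveloping algebra of a semisimple Lie algebra
quantize the algebra of functions on its nilpotent cone.

\subsection{Symplectic singularities}
From now on $X:=\Spec(A)$ has symplectic singularities in the sense of Beauville, \cite{Beauville}.
Thus $X$ is normal, the bracket comes from a symplectic form $\omega$ on $X^{reg}$, and $\omega$
extends to a regular form on every resolution of $X$. Such an $X$ is called a {\it conical
symplectic singularity}.

Let $\tilde{X}$ be a $\Q$-factorial terminalization of $X$. Namikawa, \cite{Namikawa1,Namikawa2},
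attached to $X$ a finite reflection group $W$ acting on $\param:=H^2(\tilde{X}^{reg},\C)$, and
showed that $\param/W$ is the base of the universal Poisson deformation of $X$.
Each $\lambda\in\param$ is the period of a quantization of $\tilde{X}^{reg}$, whose global
sections form a filtered quantization $\A_\lambda$ of $A$. Our goal is to prove the following
result of Losev, \cite[Theorem 3.4]{Losev}.

\begin{Thm}\label{Thm:main}
Let $X=\Spec(A)$ be a conical symplectic singularity. The assignment $\lambda\mapsto\A_\lambda$
induces a bijection from $\param/W$ onto the set of isomorphism classes of filtered
quantizations of $A$.
\end{Thm}

We also prove the stronger version for families, Proposition \ref{Prop:universal}.
The theorem is the basis of the Orbit method in \cite{Losev}, and it is quoted from there in later
work such as \cite{ACET,LMM,Yu}. We do not revisit these applications.

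\subsection{Normal forms}
Write a deformation of $A$ as a pair of operations, a product and a bracket, on the vector space $A$.
Fix once and for all a complement to the coboundaries in the space of such pairs. Every
deformation can be moved into this complement, and the result is unique. Moreover, the result is
determined by $r=\dim\param$ of its coefficients. This gives a complete system of invariants
$t_1,\ldots,t_r$ of a quantization. The functions $\lambda\mapsto t_i(\A_\lambda)$ are
$W$-invariant polynomials, and Namikawa's theorem says that their leading terms freely generate
$\C[\param]^W$. So they are coordinates on $\param/W$, and Theorem \ref{Thm:main} follows.

The argument in \cite[Sections 3.3--3.5]{Losev} goes through a finite type scheme of
deformations built from generators and relations of $A$, a unipotent group acting on it, the
stabilizer group scheme of this action, and a structure theorem for that scheme. Here all of this
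is replaced by three short inductions. We also do not take the $W$-action on the universal
quantization as an input, because it comes out of the uniqueness of normal forms. The two
substantial results that we quote are those needed to define $W$ and $\A_\lambda$, and both are
used in \cite{Losev} as well. They are Namikawa's theorem on Poisson deformations and the
canonical quantization of smooth symplectic families due to Bezrukavnikov and Kaledin, \cite{BK}.

Several ideas below are borrowed. From \cite{Losev} we take the device of treating Poisson
deformations and quantizations together through the relation $ab-ba=z\langle a,b\rangle$, the
comparison with Namikawa's family at $z=0$, and the observation that the Poisson derivations of
$A$ are Hamiltonian. Our proof of the last fact shortens the one in \cite[Section 2.5]{Losev},
but keeps the use of the exponential sequence, which is attributed there to Kaledin. Fixing a
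gauge by a complement to the coboundaries is Kuranishi's method, \cite{Kuranishi,NR}.
For cohomological treatments of deformations and quantizations of Poisson algebras see \cite{GK} and
\cite[Section 7.1]{BN}. The idea of deriving the $W$-symmetry from the uniqueness of the canonical
quantization is due to Braden, Proudfoot and Webster, \cite[Proposition 3.10]{BPW}.

\subsection{Content of the paper}
In Section \ref{S_sympl} we state the quoted results, construct the algebras $\A_\lambda$, and
describe the Poisson derivations of $A$. Section \ref{S_normal} deals with normal forms and their
coordinates. In Section \ref{S_classif} we show that the normal form of the canonical
quantization is $W$-invariant and finish the proof.

\section{Symplectic singularities and their quantizations}\label{S_sympl}

\subsection{$\Q$-terminalizations and Poisson deformations}
The terminalization $\tilde{X}\rightarrow X$ is a projective birational $\C^\times$-equivariant
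Poisson morphism. The variety $\tilde{X}$ has symplectic singularities and its singular locus has
codimension at least $4$, see \cite[Proposition 2.1]{SRA_der}. Symplectic singularities are
rational, \cite[Proposition 1.3]{Beauville}. So $\tilde{X}$ is Cohen-Macaulay and
$R\Gamma(\tilde{X},\Str)=A$.

We grade $\C[\param]$ by placing $\param^*$ in degree $d$. Set $R:=\C[\param]^W$. This is a
polynomial algebra in $r:=\dim\param$ homogeneous variables.

\begin{Thm}[Namikawa]\label{Thm:Namikawa}
There are flat $\C^\times$-equivariant Poisson deformations $\tilde{X}_\param\rightarrow\param$ of
$\tilde{X}$ and $\X\rightarrow\param/W$ of $X$, where $\X$ is the spectrum of a positively graded
algebra, with the following properties.
\begin{enumerate}
\item Pulling back $\X$ gives a bijection from the tangent space $T_0(\param/W)$ to the set of
isomorphism classes of Poisson deformations of $A$ over $\C[\epsilon]/(\epsilon^2)$.
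\item The morphism $\tilde{X}\rightarrow X$ extends to a projective $\C^\times$-equivariant Poisson
morphism $\tilde{X}_\param\rightarrow X_\param:=\param\times_{\param/W}\X$ of schemes over
$\param$. It is an isomorphism over a nonempty open subset of $\param$.
\end{enumerate}
\end{Thm}

See \cite[Theorem 5.1, (5.4), Theorem 5.5]{Namikawa1}, and \cite{Namikawa_notes} for the
$\C^\times$-actions. The base of $\X$ is identified with $\param/W$ in
\cite[Theorem 1.1]{Namikawa2}. That theorem is worded for crepant resolutions; we use its
standard form for terminalizations, as do \cite{Bellamy,Losev}.

Let $Y\subset\tilde{X}_\param$ be the open subset where the projection to $\param$ is smooth and
the bracket is nondegenerate along the fibers. Its fiber over $0$ is $\tilde{X}^{reg}$.
The next lemma is standard.

\begin{Lem}\label{Lem:vanishing}
We have $\C[Y]=\C[X_\param]$ and $H^1(Y,\Str)=H^2(Y,\Str)=0$.
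\end{Lem}
\begin{proof}
The cone of $\C[X_\param]\rightarrow R\Gamma(\tilde{X}_\param,\Str)$ is a bounded complex whose
cohomology modules are graded and finitely generated over $\C[X_\param]$. By flatness and the
equality $R\Gamma(\tilde{X},\Str)=A$, the cone is killed by $\C\otimes^L_{\C[\param]}\bullet$.
The graded Nakayama lemma, applied to its top cohomology, shows that it is acyclic.

A nonempty closed $\C^\times$-stable subset of $\tilde{X}_\param$ meets $\tilde{X}$, because its
image in $X_\param$ contains the vertex. Also, $\tilde{X}$ is cut out by a regular sequence of
length $r$. Hence $\tilde{X}_\param$ is Cohen-Macaulay and $\tilde{X}_\param\setminus Y$ has
codimension at least $4$, as both statements hold for the fiber over $0$. Therefore
$H^i(\tilde{X}_\param,\Str)=H^i(Y,\Str)$ for $i\leqslant 2$.
\end{proof}

\subsection{The canonical quantization}\label{SS_canonical}
Let $V\rightarrow S$ be a smooth morphism of varieties, with $S$ affine, and let $\Omega$ be a
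relative symplectic form. A {\it quantization} of $V/S$ is a $z$-adically complete sheaf $\D$ of
flat $\C[S][[z]]$-algebras on $V$ with an identification $\D/z\D=\Str_V$, under which
$$\langle a,b\rangle:=z^{-1}(ab-ba)$$
reduces to the Poisson bracket. Isomorphisms are required to be the identity modulo $z$.
Bezrukavnikov and Kaledin assign to $\D$ its {\it period} in $H^2_{DR}(V/S)[[z]]$. The period is
compatible with isomorphisms of triples $(V,S,\Omega)$ and with restriction to open subsets. A
quantization is {\it canonical} if its period is $[\Omega]$.

\begin{Thm}[{\cite[Theorem 1.8]{BK}}]\label{Thm:BK}
If $H^1(V,\Str)=H^2(V,\Str)=0$, then $V/S$ has a canonical quantization, and it is unique up to
isomorphism.
\end{Thm}

Let $\D$ be the canonical quantization of $Y/\param$. We recall how it produces the algebras
$\A_\lambda$, see \cite[Section 6]{BK}, \cite[Sections 2.2, 2.3]{quant_iso} and
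\cite[Section 3]{BPW}. The sheaf $\D$ is graded: the $\C^\times$-action lifts to it, with $z$ of
degree $d$, and is rational modulo each power of $z$. The filtered quantization $\D_\lambda$ of
$\tilde{X}^{reg}$ with period $\lambda$ is the specialization of $\D$ given by $p=p(\lambda)z$ for
$p\in\param^*$, followed by passing to $\C^\times$-finite sections and setting $z=1$.

Let $\bA$ be the graded algebra of $\C^\times$-finite elements in $\Gamma(Y,\D)$. By Lemma
\ref{Lem:vanishing}, the map $\Gamma(Y,\D/z^{n+1}\D)\rightarrow\Gamma(Y,\D/z^n\D)$ is onto, with
kernel $z^n\C[X_\param]$. It follows that
\begin{equation}\label{eq:sections}
\bA/z^n\bA=\Gamma(Y,\D/z^n\D),\qquad \bA/z\bA=\C[X_\param].
\end{equation}
Since $z$ is not a zero divisor and $\C[X_\param]$ is graded and flat over $\C[\param]$, the graded
$\C[\param][z]$-module $\bA$ is free. So
$$\A_\lambda:=\bA/\big(z-1,\ p-p(\lambda)\ :\ p\in\param^*\big)$$
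is a filtered quantization of $A$. This agrees with the description in the introduction. Indeed,
the natural filtered homomorphism $\A_\lambda\rightarrow\Gamma(\D_\lambda)$ is an isomorphism,
because the composition $A=\gr\A_\lambda\rightarrow\gr\Gamma(\D_\lambda)\hookrightarrow
\C[\tilde{X}^{reg}]=A$ is the identity.

\subsection{Poisson derivations}
The following is \cite[Proposition 2.14]{Losev}, with a shorter proof.

\begin{Lem}\label{Lem:derivations}
Every Poisson derivation $\xi$ of $A$ equals $\{f,\cdot\}$ for some $f\in A$.
\end{Lem}
\begin{proof}
Let $\widehat{X}\rightarrow X$ be the functorial resolution. All vector fields on $X$ lift to
$\widehat{X}$, \cite[Corollary 4.7]{GKK}, and so does $\omega$. Thus $\iota_\xi\omega$ is a regular
$1$-form on $\widehat{X}$. It is closed because $\xi$ is Poisson.

As $X$ is affine with rational singularities, $H^1(\widehat{X},\Str^{an})=0$. An invertible
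holomorphic function on $\widehat{X}$ descends to the normal space $X$, which is contractible, and
so has a logarithm. The exponential sequence now gives $H^1(\widehat{X},\Z)=0$. Hence the first
algebraic de Rham cohomology of $\widehat{X}$ vanishes, and $\iota_\xi\omega$ is the differential of
an element of $\C[\widehat{X}]=A$.
\end{proof}

\section{Normal forms}\label{S_normal}

\subsection{Deformations over a graded base}
The next definition is a graded variant of \cite[Definition 3.7]{Losev}.

\begin{defi}\label{defi:deformation}
Let $B$ be a positively graded algebra and $\zeta\in B_d$. A {\it deformation} of $A$ over
$(B,\zeta)$ is a graded associative $B$-algebra $\A$, free as a graded $B$-module, together with
\begin{itemize}
\item a $B$-bilinear Lie bracket $\langle\cdot,\cdot\rangle$ of degree $-d$ such that
$$\langle a,bc\rangle=\langle a,b\rangle c+b\langle a,c\rangle,\qquad
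ab-ba=\zeta\langle a,b\rangle,$$
\item and an identification $\A/B_+\A=A$ of graded Poisson algebras.
\end{itemize}
An isomorphism of deformations is a graded $B$-linear bijection that preserves both operations and
induces the identity on $A$.
\end{defi}

Deformations can be base changed along graded homomorphisms $(B,\zeta)\rightarrow(B',\zeta')$,
where $\zeta'$ is the image of $\zeta$.

\begin{Ex}\label{Ex:Rees}
The algebra $\C[\X]$ is a deformation over $(R,0)$, and $\bA$ is a deformation over
$(\C[\param][z],z)$. Deformations over $(\C[\hbar],\hbar^d)$, where $\deg\hbar=1$, are equivalent
to filtered quantizations. In one direction we set $\hbar=1$. In the other we take the Rees algebra
$\bigoplus_i\A_{\leqslant i}\hbar^i$ with the bracket $\hbar^{-d}[\cdot,\cdot]$.
\end{Ex}

Here is the version of Theorem \ref{Thm:main} for families. It is proved in Section
\ref{SS_proofs}.

\begin{Prop}\label{Prop:universal}
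There is a deformation $\bU$ over $(R[z],z)$ with the following properties.
\begin{enumerate}
\item $\C[\param]\otimes_R\bU\cong\bA$ and $\bU/z\bU\cong\C[\X]$ as deformations.
\item For every deformation $\A$ over any $(B,\zeta)$, there is exactly one graded homomorphism
$\varphi:R[z]\rightarrow B$ such that $\varphi(z)=\zeta$ and $B\otimes_{R[z]}\bU\cong\A$.
\end{enumerate}
\end{Prop}

\subsection{Existence and uniqueness of normal forms}
Set $E:=\End_\C(A)$ and $C:=\Hom_\C(A\otimes A,A)^{\oplus 2}$. Let $E_k\subset E$ consist of the
maps of degree $-k$, and let $C_k\subset C$ consist of the pairs of maps of degrees $-k$ and
$-k-d$. The product and the bracket of $A$ form an element $m_0\in C_0$. Formulas involving pairs
are to be read in each entry separately. Define $\delta:E\rightarrow C$ by
$$(\delta\gamma)(a,b):=m_0(\gamma a,b)+m_0(a,\gamma b)-\gamma m_0(a,b).$$
The kernel of $\delta$ is the space of Poisson derivations of $A$.

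For each $k>0$ choose a subspace $N_k$ with
$$C_k=\delta E_k\oplus N_k.$$
Put $N:=\prod_{k>0}N_k$. This is a subspace of $C$, as the grading on $A$ is bounded below. Since
$\delta$ commutes with taking homogeneous components, we have
\begin{equation}\label{eq:transversal}
N\cap\delta E=0.
\end{equation}

Let $\A$ be a deformation over $(B,\zeta)$. Choose an isomorphism of graded $B$-modules
$\A\cong A\otimes B$ that is the identity modulo $B_+$. The product and the bracket of $\A$ then
become a pair
$$m=m_0+m_1+m_2+\ldots,\qquad m_k\in C_k\otimes B_k.$$
We also refer to $m$ as a deformation, and call it {\it normal} if $m_k\in N_k\otimes B_k$ for all
$k>0$. For a homomorphism $\psi$ defined on $B$, we write $\psi(m)$ for the result of applying
$\psi$ to the coefficients of $m$. If $\psi$ is graded and $m$ is normal, then $\psi(m)$ is normal.

\begin{Lem}\label{Lem:existence}
Every deformation is isomorphic to a normal one.
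\end{Lem}
\begin{proof}
Suppose that $m_j\in N_j\otimes B_j$ for $0<j<k$. Pick $\gamma\in E_k\otimes B_k$ with
$m_k-\delta\gamma\in N_k\otimes B_k$. Transporting $m$ by the graded automorphism $\id+\gamma$ of
the $B$-module $A\otimes B$ leaves $m_j$ unchanged for $j<k$ and replaces $m_k$ by
$m_k-\delta\gamma$. Do this for $k=1,2,\ldots$. The $k$th automorphism is the identity in degrees
less than $k$, so the infinite composition makes sense.
\end{proof}

In the next lemma neither $\psi$ nor $g$ has to be graded. This will matter in Section
\ref{SS_Weyl}.

\begin{Lem}\label{Lem:uniqueness}
Let $m,m'$ be normal deformations over $(B,\zeta)$. Let $\Lambda$ be a positively graded algebra and
$\psi:B\rightarrow\Lambda$ a homomorphism with $\psi(B_+)\subset\Lambda_+$. Suppose that there is a
$\Lambda$-linear map
$$g:(A\otimes\Lambda,\psi(m))\rightarrow(A\otimes\Lambda,\psi(m'))$$
that preserves both operations and is the identity modulo $\Lambda_+$. Then $\psi(m)=\psi(m')$.
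\end{Lem}
\begin{proof}
It suffices to prove the equality modulo each power of $I:=\Lambda_+$. So we may assume that
$\Lambda$ is finite dimensional. Then $\psi(m),\psi(m')\in m_0+N\otimes I$, and $g=\id+\gamma$ with
$\gamma\in E\otimes I^j$ for some $j\geqslant 1$. As $g$ preserves the operations,
$$\psi(m)-\psi(m')\equiv\delta\gamma\pmod{I^{j+1}}.$$
By (\ref{eq:transversal}), both sides vanish modulo $I^{j+1}$. Lemma \ref{Lem:derivations} then
gives $f\in A\otimes I^j$ with $\gamma\equiv\{f,\cdot\}$ modulo $I^{j+1}$.

Form the operator $\langle f,\cdot\rangle$ using the bracket of $\psi(m)$. It is a nilpotent
derivation of both operations of $\psi(m)$, so its exponential is an automorphism of $\psi(m)$. We
may therefore replace $g$ by $g\circ\exp(-\langle f,\cdot\rangle)$, which is the identity modulo
$I^{j+1}$. After finitely many such steps $g=\id$, and so $\psi(m)=\psi(m')$.
\end{proof}

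Taking $\psi=\id_B$, we see that every deformation is isomorphic to exactly one normal deformation.
We call it the {\it normal form}.

\subsection{Coordinates}
Let $Z\subset C$ be the space of all $c$ such that $m_0+\epsilon c$ is a Poisson algebra structure
on $A[\epsilon]/(\epsilon^2)$. The isomorphism classes of Poisson deformations of $A$ over
$\C[\epsilon]/(\epsilon^2)$ are the elements of $Z/\delta E$. No condition on units is needed here:
a deformed product automatically has a unit, and isomorphisms preserve it.

For $k>0$ put $H_k:=N_k\cap Z$, and choose a projection $\pi_k:N_k\rightarrow H_k$. Choose a basis
of $H:=\bigoplus_{k>0}H_k$ consisting of elements $h_i\in H_{k_i}$. If a deformation $\A$ over
$(B,\zeta)$ has normal form $m$, we define its {\it coordinates} $t_i(\A)\in B_{k_i}$ by
$$\pi_k(m_k)=\sum_{i:\,k_i=k}h_i\otimes t_i(\A).$$
They depend only on the isomorphism class of $\A$, and they commute with base change.

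\begin{Prop}\label{Prop:coordinates}
The coordinates have the following properties.
\begin{enumerate}
\item Two deformations over $(B,\zeta)$ are isomorphic if and only if their coordinates are equal.
\item There are exactly $r$ coordinates, and the elements $t_i(\C[\X])$ freely generate $R$.
\end{enumerate}
\end{Prop}
\begin{proof}
To prove (1), let $m,m'$ be normal deformations with the same coordinates. Assume that $k>0$ and
$m_j=m'_j$ for $j<k$. The pair $m$ satisfies associativity, skew-symmetry, the Jacobi and Leibniz
identities, and $ab-ba=\zeta\langle a,b\rangle$. Evaluate each identity on elements of $A$ and take
the component in $A\otimes B_k$. The result has the form
$$L(m_k)=\text{an expression in }\zeta,m_0,\ldots,m_{k-1},$$
where $L$ is the linearization at $m_0$ of the corresponding axiom of a Poisson algebra. For the
last identity this axiom is commutativity, and the right hand side involves only $\zeta m_{k-d}$
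(it is zero for $k<d$). The common kernel of the five maps $L$ is $Z$. Subtracting the equations
for $m'$ from those for $m$, we get
$$m_k-m'_k\in(N_k\cap Z)\otimes B_k=H_k\otimes B_k.$$
Hence $m_k-m_k'=\pi_k(m_k)-\pi_k(m'_k)=0$. By induction, $m=m'$.

To prove (2), let $m$ be the normal form of $\C[\X]$. View
$v\in T_0(\param/W)=(R_+/R_+^2)^*$ as a functional on $R_+$. The pullback of $\X$ along $v$ is the
Poisson algebra $m_0+\epsilon\sum_{k>0}v(m_k)$. For homogeneous $v$ the sum has a single term, which
must lie in $N_k\cap Z=H_k$. So for all $v$ the sum lies in $H$ and equals
$\sum_i v(t_i(\C[\X]))h_i$. Thus the bijection in (1) of Theorem \ref{Thm:Namikawa} factors as
$$T_0(\param/W)\rightarrow H\rightarrow Z/\delta E.$$
The second map is injective by (\ref{eq:transversal}), so both maps are bijective. This means that
$\dim H=r$ and that the elements $t_i(\C[\X])$ give a basis of $R_+/R_+^2$. Being homogeneous, they
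freely generate the polynomial algebra $R$.
\end{proof}

\section{Classification of quantizations}\label{S_classif}

\subsection{Weyl group invariance}\label{SS_Weyl}
Let $W$ act on $\C[\param][z]$, fixing $z$.

\begin{Prop}\label{Prop:invariance}
The normal form $m$ of $\bA$ satisfies $w(m)=m$ for all $w\in W$.
\end{Prop}
\begin{proof}
Identify $\bA$ with $(A\otimes\C[\param][z],m)$. Fix $w\in W$ and $n>0$. It is enough to show that
$m\equiv w^{-1}(m)$ modulo $z^n$. We first find an isomorphism with poles, and then remove the poles by
rescaling $z$.

{\it Step 1}. Choose a nonzero $\Delta\in R$ such that $\tilde{X}_\param\rightarrow X_\param$ is an
isomorphism over $\param^\circ:=\{\Delta\neq 0\}$. Let $Y^\circ$ be the part of $Y$ over
$\param^\circ$. The action of $W$ on $X_\param$ restricts to an action on $Y^\circ$ that preserves
the relative symplectic form. So $\D|_{Y^\circ}$ and its transport by $w$ are both canonical
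quantizations of $Y^\circ/\param^\circ$. They are isomorphic by Theorem \ref{Thm:BK}, because
$H^i(Y^\circ,\Str)=H^i(Y,\Str)[\Delta^{-1}]=0$ for $i=1,2$.

Set $K:=\C[\param^\circ][z]/(z^n)$. The sheaf $\D/z^n\D$ is an iterated extension of copies of
$\Str_Y$, so localizing (\ref{eq:sections}) gives $\Gamma(Y^\circ,\D/z^n\D)=A\otimes K$. We obtain
an automorphism $\sigma$ of $(A\otimes K,m)$ that is $w$-semilinear over $K$. Modulo $z$, it is the
localization of the automorphism $w$ of $\C[X_\param]=A\otimes\C[\param]$. The latter is the identity
modulo $\C[\param]_+$. Therefore $g:=(\id\otimes w^{-1})\circ\sigma$ is a $K$-linear isomorphism
from $(A\otimes K,m)$ to $(A\otimes K,w^{-1}(m))$, and
\begin{equation}\label{eq:poles}
g(a)-a\in A\otimes(\C[\param]_++zK)\quad\text{for all }a\in A.
\end{equation}

{\it Step 2}. For $M>0$ put $u:=z\Delta^{-M}$ and consider the subalgebra
$$\Lambda:=\C[\param][u]/(u^n)\subset K.$$
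Give it a positive grading by declaring $\deg u=1$. The natural map $\C[\param][z]\rightarrow K$
factors through a homomorphism $\psi:\C[\param][z]\rightarrow\Lambda$. We have
$\psi(z)=\Delta^Mu\in\Lambda_+$ and $\ker\psi=(z^n)$.

Let $a_1,\ldots,a_s$ be homogeneous generators of $A$. Any given element of $zK$ lies in $u\Lambda$
for all large $M$. So, by (\ref{eq:poles}), we can choose $M$ such that
$g(a_i)-a_i\in A\otimes\Lambda_+$ for all $i$. By the graded Nakayama lemma, the $a_i$ generate $\bA$
over $\C[\param][z]$, hence they generate $(A\otimes\Lambda,\psi(m))$ over $\Lambda$. Since
$A\otimes\Lambda$ is also closed under the operations $w^{-1}(m)$, the map $g$ preserves
$A\otimes\Lambda$. Modulo $\Lambda_+$ it induces an algebra endomorphism of $A$ fixing all $a_i$,
that is, the identity. Lemma \ref{Lem:uniqueness} now gives $\psi(m)=\psi(w^{-1}(m))$, as required.
\end{proof}

\subsection{The universal property}\label{SS_proofs}
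We can now prove the two main statements.

\begin{proof}[Proof of Proposition \ref{Prop:universal}]
By Proposition \ref{Prop:invariance}, the normal form $m$ of $\bA$ has coefficients in $R[z]$. Put
$\bU:=(A\otimes R[z],m)$, so that $\C[\param]\otimes_R\bU\cong\bA$. Modulo $z$, the pair $m$ is the
normal form of $\C[X_\param]=\C[\param]\otimes_R\C[\X]$. By uniqueness, it equals the normal form of
$\C[\X]$. This proves (1).

In particular, $t_i(\bU)\equiv t_i(\C[\X])$ modulo $z$. By (2) of Proposition
\ref{Prop:coordinates}, the homogeneous elements $t_1(\bU),\ldots,t_r(\bU),z$ freely generate
$R[z]$. By (1) of the same proposition, the conditions on $\varphi$ say that
$$\varphi(z)=\zeta,\qquad \varphi(t_i(\bU))=t_i(\A),\quad i=1,\ldots,r.$$
Exactly one homomorphism satisfies them, and it is graded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Apply Proposition \ref{Prop:universal} to $(B,\zeta)=(\C[\hbar],\hbar^d)$. By Example
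\ref{Ex:Rees}, the isomorphism classes of filtered quantizations correspond bijectively to the
graded homomorphisms $R\rightarrow\C[\hbar]$. Setting $\hbar=1$ identifies these homomorphisms with
the points of $\Spec(R)=\param/W$. The quantization attached to the point $W\lambda$ is the fiber of
$\bU$ at $W\lambda$ and $z=1$. Since $\C[\param]\otimes_R\bU\cong\bA$, this fiber is $\A_\lambda$.
\end{proof}

\begin{Rem}
When normalizing $\bA$, we may start from an identification $\bA\cong A\otimes\C[\param][z]$ that
modulo $z$ comes from a normal form of $\C[\X]$. Then all the elements $\gamma$ in the proof of Lemma
\ref{Lem:existence} can be taken divisible by $z$. With this choice, the action of $W$ on
coefficients is an action on the algebra $\bA$ that lifts the action on $\C[X_\param]$, and
$\bU=\bA^W$. For bases of the form $(B'[\hbar],\hbar^d)$, Proposition \ref{Prop:universal} is then
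the Rees algebra form of the universal property in \cite[Proposition 3.5]{Losev}.
\end{Rem}

\end{document}
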